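\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator\im{im}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\pr{pr}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Infinitesimal Cherednik algebras and Dirac cohomology]{Infinitesimal Cherednik algebras, the Koszul complex,\\ and Dirac cohomology}
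\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flake and Sahi proved that the infinitesimal Cherednik algebras of $\GL_n$ satisfy the Parthasarathy condition and an analogue of Vogan's conjecture, and that their finite-dimensional irreducible modules are determined by Dirac cohomology. We give a short proof of this theorem based on the grading of the spin module by exterior degree. Vogan's conjecture, with an explicit map of centers, comes from a null-homotopy on a Koszul resolution. The statements about finite-dimensional modules come from a parity argument which involves no Casimir eigenvalues. As a supplement, we show that the constituents found by Flake and Sahi make up the entire Dirac cohomology.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Dirac operators entered representation theory with Parthasarathy's construction of the discrete series (\cite{Pa}). Vogan later attached a Dirac cohomology to each Harish-Chandra module and predicted that it determines the infinitesimal character whenever it is non-zero. Huang and Pand\v zi\'c confirmed this (\cite{HP}), and analogues followed for graded affine Hecke algebras and Drinfeld Hecke algebras (\cite{BCT,Ci}). Flake (\cite{Fl}) showed that such a result holds for every Hopf--Hecke algebra whose Dirac element has a square of a particular form. This requirement is the \emph{Parthasarathy condition}, and the algebras which meet it are the \emph{Barbasch--Sahi algebras}.

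The main theorem of Flake and Sahi (\cite{FS}) concerns the infinitesimal Cherednik algebras $\Hc_\xi$ of $\GL_n$, introduced in \cite{EGG}. It gives a formula for the square of the Dirac element $D$, from which it follows that $\Hc_\xi$ is a Barbasch--Sahi algebra, and it identifies the map of centers in Vogan's conjecture. It also says that a finite-dimensional irreducible module can be recovered from its Dirac cohomology. More precisely, the $\gl_n$-types of such a module fill a rectangle (\cite{DT}), and the Dirac cohomology records the vertices of this rectangle.

Our aim is a simpler proof of all of these statements, which are collected in Theorem~\ref{main}. It differs from the original in three places.

First, the centrality of the Casimir element is checked in \cite{DT,FS} by computing commutators. We obtain it from the fact that $D$ commutes with $D^2$. The formula for $D^2$ itself rests on the same two ideas as in \cite{FS}: the integral formula of \cite{EGG}, and the observation that a rank-one projection has only two eigenvalues on the spin module.

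Second, \cite{FS} quotes Vogan's conjecture from \cite{Fl}, where it is proved by passing to associated graded algebras, and then finds the map of centers with Verma modules. We write down the map at the outset and prove the conjecture with the comparison theorem for a free resolution. This is in the spirit of the Casselman--Osborne theorem (\cite{CO}). The link between that theorem and the two halves of the Dirac operator was developed in \cite{HPR} and, for rational Cherednik algebras, in \cite{HW}.

Third, the vertices of the rectangle are placed in $\ker D^2$ in \cite{FS} by means of an eigenvalue formula, identities for complete symmetric polynomials, and an induction over the vertices. All of this can be omitted. As noted in \cite{FS}, each vertex has multiplicity one. It therefore lies in a single exterior degree, and the odd operator $D$ must vanish on it. This is the familiar principle behind the Dirac index (see \cite{Pa}, and \cite{CD} for Cherednik algebras).

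Beyond textbook facts, our proof takes two results from the literature, both of which are also used in \cite{FS}. One is the PBW theorem of \cite{EGG}. The other is the rectangular decomposition of \cite{DT}, which enters only in the part of the theorem that is about the rectangle. No result of \cite{Fl} or \cite{FS} is used.

In the examples computed in \cite{FS}, the vertices account for all of the Dirac cohomology. We prove that this is always so, which to our knowledge is new. The argument amounts to a vanishing statement for Koszul homology, and is related to the equivariant resolutions of Sam and Weyman (\cite[Sec.~2.3]{SW}) and to the embedding of Dirac cohomology into Koszul cohomology in \cite{HW}.

\medskip

\textbf{Organization of this paper.} Section~\ref{sec-setup} contains the definitions and the statement of the theorem. The square of $D$ and central characters are treated in Section~\ref{sec-center}, and the proof is completed in Section~\ref{sec-vertices}. The supplement on the full Dirac cohomology is Section~\ref{sec-full}; nothing else depends on it.

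\section{Infinitesimal Cherednik algebras of \texorpdfstring{$\GL_n$}{GL\_n}}\label{sec-setup}

We work over $\CC$ and fix $n\geq1$. Let $\g=\gl_n$, let $U$ be its enveloping algebra, and let $\h=\CC^n$ with standard basis $(y_i)_i$ and dual basis $(x_i)_i$. The elementary matrices are $E_{ij}$, and $E=\sum_iE_{ii}$.

A weight $\mu\in\CC^n$ is \emph{dominant} if all $\mu_i-\mu_{i+1}$ lie in $\ZZ_{\geq0}$, and $V_\mu$ is then the irreducible $\g$-module of highest weight $\mu$. We write $e_i$ for the unit vectors and put $e_J=\sum_{j\in J}e_j$, $\delta=(\frac12,\dots,\frac12)$ and $|\mu|=\sum_i\mu_i$. The notation $\mu\leq\mu'$ means $\mu'-\mu\in\ZZ_{\geq0}^n$.

\subsection{The algebras and their finite-dimensional modules}

\begin{defn}[$\Hc_\xi$]
For $x\in\h^*$ and $y\in\h$, the coefficient of $\tau^m$ in
\[(x,(1-\tau A)^{-1}y)\det(1-\tau A)^{-1}\]
is a polynomial function of $A\in\g$. The trace form and symmetrization turn it into an element $r_m(x,y)\in U$. Given a polynomial $\xi(s)=\sum_m\xi_ms^m$, the algebra $\Hc=\Hc_\xi$ is the quotient of $T(\h\oplus\h^*)\rtimes U$ by the relations
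\[[x,x']=[y,y']=0,\qquad [y,x]=\sum_m\xi_mr_m(x,y)\qquad(x,x'\in\h^*,\ y,y'\in\h).\]
\end{defn}

The PBW theorem \cite[Thm.~4.2]{EGG} says that multiplication is a linear isomorphism
\begin{equation}\label{pbw}
\Sym(\h^*)\ot U\ot\Sym(\h)\longrightarrow\Hc .
\end{equation}

\begin{defn}[$g,f,c,t$]
Let $g(s)$ be the $n$-th derivative of $s^n\xi(s)/(n-1)!$, and let $f$ be the polynomial with $f(0)=0$ and $f(s)-f(s-1)=g(s)$. Write $\int\cdots dp$ for the average over the rank-one orthogonal projections $p\in\g$, taken with the probability measure invariant under the unitary group. Evaluating polynomials in $p$ inside $U$, we set
\[c:=\int f(p)\,dp\in U,\qquad t:=\sum_ix_iy_i+c\in\Hc .\]
\end{defn}

The element $c$ is fixed by the unitary group, so it is central in $U$. Let $P(\mu)$ be the scalar by which it acts on $V_\mu$.

For dominant $\lambda$, let $\h$ act by zero on $V_\lambda$ and induce from $\Sym(\h)\rtimes U$ to $\Hc$. By \eqref{pbw} the resulting module is $\Sym(\h^*)\ot V_\lambda$, and $E$ acts on its part of degree $k$ by $|\lambda|-k$. Every proper submodule thus lies in positive degrees, so there is a unique irreducible quotient $L(\lambda)$. Each finite-dimensional irreducible $\Hc$-module is some $L(\lambda)$, because an eigenspace of $E$ whose eigenvalue has maximal real part is killed by $\h$ and contains some $V_\lambda$.

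\begin{prop}[{\cite[Thm.~4.1]{DT}}]\label{rectangle}
For dominant $\lambda$, the module $L(\lambda)$ is finite-dimensional if and only if $P(\lambda-ke_n)=P(\lambda)$ for some integer $k\geq1$. In that case, let $\nu_i\geq0$ be the least integer such that the weight $\lambda-(\nu_i+1)e_i$ is not dominant or has the same value of $P$ as $\lambda$. Then, as a $\g$-module,
\[L(\lambda)\cong\bigoplus_{0\leq a\leq\nu}V_{\lambda-a}.\]
\end{prop}

All the weights $\lambda-a$ here are dominant, since $\nu_i\leq\lambda_i-\lambda_{i+1}$ for $i<n$.

\subsection{The Dirac operator and the main theorem}

Let $C$ be the Clifford algebra of $\h\oplus\h^*$, in which $y_ix_j+x_jy_i=2\delta_{ij}$ and $\h$, $\h^*$ are isotropic. On the spin module $S=\Lambda\h^*$, the element $x_i$ acts by exterior multiplication $\eps_i$, and $y_i$ acts by $2\iota_i$, where $\iota_i$ is contraction with $y_i$. This identifies $C$ with $\End(S)$.

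The natural action of $\g$ on $\Lambda\h^*$ and the spin action are given, respectively, by
\[\sigma(E_{ij})=-\eps_j\iota_i,\qquad\gamma(E_{ij})=\tfrac14(y_ix_j-x_jy_i)=\sigma(E_{ij})+\tfrac12\delta_{ij}.\]
Put $R:=\Hc\ot C$. Define algebra maps $\Delta,\Delta_C\colon U\to R$ and an automorphism $\cT$ of $U$ by
\[\Delta(A)=A\ot1+1\ot\sigma(A),\quad\Delta_C(A)=A\ot1+1\ot\gamma(A),\quad\cT(A)=A-\tfrac12\Tr A\]
for $A\in\g$. Then $\Delta=\Delta_C\circ\cT$. Commutators with $\Delta(\g)$ give the natural $\g$-action on $R$. Under this action $R$ is a sum of finite-dimensional $\GL_n$-modules, so it is completely reducible. We write $R^\g$ for the invariants.

\begin{defn}[$D,H^D$]
The \emph{Dirac element} is $D:=D_-+D_+$, where
\[D_-:=\sum_ix_i\ot y_i=2\sum_ix_i\ot\iota_i,\qquad D_+:=\sum_iy_i\ot x_i=\sum_iy_i\ot\eps_i .\]
For an $\Hc$-module $M$, we let $D$ act on $M\ot S$ and set $H^D(M):=\ker D/(\ker D\cap\im D)$.
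\end{defn}

The elements $D_\pm$ lie in $R^\g$, square to zero, and change the exterior degree by $\pm1$. We regard $H^D(M)$ as a $\g$-module through $\Delta_C$. In this setting the Parthasarathy condition reads $D^2\in Z(R)+\Delta_C(U)$.

\begin{thm}[Flake--Sahi]\label{main}
The following hold for all $n$ and $\xi$.
\begin{enumerate}
\item[(a)] The element $t$ is central in $\Hc$, and
\[D^2=2t\ot1-2\Delta_C(\cT(c)).\]
In particular, $\Hc$ is a Barbasch--Sahi algebra.
\item[(b)] Each $z\in Z(\Hc)$ is congruent modulo $\Hc\h$ to a unique $\pr(z)\in U$, and $\zeta:=\cT\circ\pr$ is an algebra map $Z(\Hc)\to Z(U)$. For every $\Hc$-module $M$, the elements $z\ot1$ and $\Delta_C(\zeta(z))$ have the same action on $H^D(M)$. So if $M$ has central character $\chi$, then $\zeta(z)$ acts by $\chi(z)$ on every $\g$-submodule of $H^D(M)$.
\item[(c)] A finite-dimensional irreducible $\Hc$-module has non-zero Dirac cohomology, and this $\g$-module determines it up to isomorphism.
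\item[(d)] Let $L(\lambda)$ be finite-dimensional, with $\nu$ as in Proposition~\ref{rectangle}. For $I\subset\{1,\dots,n\}$ put
\[\lambda^{(I)}:=\lambda+\delta-\sum_{i\in I}(\nu_i+1)e_i .\]
Whenever $\lambda^{(I)}$ is dominant, $V_{\lambda^{(I)}}$ occurs exactly once in $H^D(L(\lambda))$. Among the highest weights of $H^D(L(\lambda))$, the greatest for $\leq$ is $\lambda+\delta$ and the least is $\lambda-\nu-\delta$. Hence $\lambda$ and $\nu$ can be read off.
\end{enumerate}
\end{thm}

\begin{rem}
This covers Prop.~4.19, Cor.~4.20, Prop.~4.36, Cor.~4.37 and Prop.~4.42 of \cite{FS}; for the last of these see Remark~\ref{generators}. The integrals in \cite{FS} are over the unit sphere, whose volume is $2\pi^n/(n-1)!$. Once this factor is taken into account, $t$ and $2\cT(c)$ are the elements called $t_1'$ and $\beta$ there.
\end{rem}

\section{The Parthasarathy condition and central characters}\label{sec-center}

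\subsection{The square of the Dirac element}

We begin with the integral formula of \cite[Sec.~4.2]{EGG}, and include a proof.

\begin{lem}\label{average}
For $x\in\h^*$ and $y\in\h$, we have $[y,x]=\int(x,py)\,g(p)\,dp$.
\end{lem}

\begin{proof}
The operator $\int p^{\ot k}dp$ on $\h^{\ot k}$ has trace $1$, commutes with the unitary group, and is supported on the irreducible summand $\Sym^k\h$. By Schur's lemma it is the projection onto $\Sym^k\h$ divided by $\binom{n+k-1}k$. Therefore
\[\det(1-\tau A)^{-1}=\sum_k\tau^k\Tr\big(A^{\ot k}|_{\Sym^k\h}\big)=\sum_k\binom{n+k-1}k\tau^k\int\Tr(Ap)^k\,dp .\]
Differentiate with respect to $A$ in the direction of the matrix $(x,\cdot)\,y$. The left side becomes $\tau\,(x,(1-\tau A)^{-1}y)\det(1-\tau A)^{-1}$. The function $\Tr(Ap)^m$ corresponds to $p^m\in U$, so the coefficients of $\tau^{m+1}$ give
\[r_m(x,y)=\frac{(m+n)!}{m!\,(n-1)!}\int(x,py)\,p^m\,dp .\]
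Multiply by $\xi_m$ and sum over $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Using $D_\pm^2=0$, the relation $\iota_i\eps_j=\delta_{ij}-\eps_j\iota_i$, and Lemma~\ref{average}, we find
\[\tfrac12D^2=\sum_ix_iy_i\ot1+\sum_{i,j}[y_j,x_i]\ot\eps_j\iota_i=\sum_ix_iy_i\ot1-\int g(p)\ot\sigma(p)\,dp .\]
A rank-one projection $p$ acts on $\h^*$ with eigenvalues $-1,0,\dots,0$, so $\sigma(p)$ is diagonalizable with eigenvalues $0$ and $-1$. Hence
\[\Delta(f(p))=f\big(p\ot1+1\ot\sigma(p)\big)=f(p)\ot1+g(p)\ot\sigma(p),\]
since on the two eigenspaces this says $f(p)=f(p)$ and $f(p-1)=f(p)-g(p)$. Averaging over $p$ and substituting, we obtain the required formula in the form
\begin{equation}\label{square}
\tfrac12D^2=t\ot1-\Delta(c).
\end{equation}

Both $D^2$ and $\Delta(c)$ commute with $\Delta(\g)$ and with $D$, so $t\ot1$ does too. Thus $[t,\g]=0$ and
\[\sum_i[t,x_i]\ot y_i+\sum_i[t,y_i]\ot x_i=0 .\]
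The $x_i$ and $y_i$ are linearly independent in $C$, so $t$ commutes with all generators of $\Hc$.
\end{proof}

In particular, \eqref{square} shows that $D^2$ commutes with every element of $R^\g$.

\subsection{Vogan's conjecture}

Let $K_j:=\Hc\ot\Lambda^j\h^*$, a free right $\Hc$-module. Acting on the left, $R$ is the endomorphism algebra of $\bigoplus_jK_j$. Let $R_k\subset R$ consist of the elements which raise $j$ by $k$, so that $R_k=0$ for $k>n$.

Up to the factor $2$, the operator $D_-$ is the Koszul differential for left multiplication by $x_1,\dots,x_n$. By \eqref{pbw}, $\Hc$ is a free left $\Sym(\h^*)$-module. So $(K_\bullet,D_-)$ is exact in positive degrees, and $D_-K_1=\h^*\Hc\ot1$. The next lemma is the usual comparison argument for this resolution.

\begin{lem}\label{homotopy}
Let $k\geq0$ and let $w\in R_k^\g$ commute with $D_-$. If $k=0$, assume also that $wK_0\subset D_-K_1$. Then $w=D_-b+bD_-$ for some $b\in R^\g_{k+1}$.
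\end{lem}

\begin{proof}
We define $b$ on $K_j$ by induction on $j$, starting from $K_{-1}=0$. On $K_j$ we have
\[D_-(w-bD_-)=(w-D_-b)D_-=bD_-^2=0 .\]
So $w-bD_-$ maps $K_j$ into $D_-K_{j+k+1}$, by exactness if $j+k>0$ and by assumption if $j=k=0$. As $K_j$ is free, this map lifts through $D_-$, and we take a lift as $b|_{K_j}$. Finally, $b\mapsto D_-b+bD_-$ is $\g$-linear and $R$ is completely reducible, so we may replace $b$ by its invariant component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
A central element $z$ commutes with $E$. In its expansion \eqref{pbw}, each term therefore has the same degree in $\h^*$ as in $\h$. If $\pr(z)\in U$ is the term of degree zero, then
\[z-\pr(z)\in\h^*\Hc\cap\Hc\h .\]
By \eqref{pbw} we have $U\cap\Hc\h=0$, which gives uniqueness. Since $[\g,\Hc\h]\subset\Hc\h$, it also gives $[\g,\pr(z)]=0$. For central $z,z'$ we have
\[zz'-\pr(z)\pr(z')=z'(z-\pr(z))+\pr(z)(z'-\pr(z'))\in\Hc\h .\]
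So $\pr$ and $\zeta$ are algebra maps into $Z(U)$.

Now put
\[w:=z\ot1-\Delta_C(\zeta(z))=z\ot1-\Delta(\pr(z)).\]
This element of $R_0^\g$ commutes with $D_-$ and $D_+$. We claim that
\begin{equation}\label{vogan}
w=Db+bD\qquad\text{for some }b\in R^\g .
\end{equation}
Since $\sigma(\g)$ kills $\Lambda^0\h^*$, the element $w$ acts on $K_0$ as left multiplication by $z-\pr(z)\in\h^*\Hc$. Lemma~\ref{homotopy} thus gives $b\in R_1^\g$ with $w=D_-b+bD_-$, and then $w-Db-bD\in R_2$.

Suppose we have found $b\in R^\g$ such that $w':=w-Db-bD$ lies in $\bigoplus_{j\geq k}R_j$, with $k>0$. Then $w'$ is invariant, and it commutes with $D$ because $[D,Db+bD]=[D^2,b]=0$. The component of degree $k-1$ of the equation $[D,w']=0$ says that the component $w_k'$ commutes with $D_-$. By Lemma~\ref{homotopy}, $w_k'=D_-b'+b'D_-$ with $b'\in R^\g_{k+1}$. Replacing $b$ by $b+b'$ increases $k$. Once $k>n$, we have \eqref{vogan}.

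If $v\in M\ot S$ and $Dv=0$, then $wv=Dbv$ lies in $\ker D\cap\im D$. So $w$ acts by zero on $H^D(M)$.
\end{proof}

\begin{rem}\label{generators}
Tikaradze's generators of $Z(\Hc)$ have the form $\eta=\sum_k[u,y_k]x_k-u'$ with $u,u'\in Z(U)$ (\cite{Ti}). In Sweedler's notation $ux_k=(u_{(1)}\cdot x_k)u_{(2)}$. Moving each $y_k$ to the right and using $\h U=U\h$ gives
\[\pr(\eta)=\sum_k\big(u[y_k,x_k]-[y_k,u_{(1)}\cdot x_k]\,u_{(2)}\big)-u' .\]
Applying $\cT$ yields the formula for $\zeta(\eta)$ in \cite[Prop.~4.42]{FS}.
\end{rem}

\section{Dirac cohomology of finite-dimensional modules}

Let $L=L(\lambda)$ be finite-dimensional. As a quotient of $\Sym(\h^*)\ot V_\lambda$, it is completely reducible over $\g$. For dominant $\mu$, let $X_\mu\subset L\ot S$ be the isotypic component of type $V_\mu$ for $\Delta$, which is the component of type $V_{\mu+\delta}$ for $\Delta_C$. Each $X_\mu$ is stable under $D_\pm$, so $H^D(L)$ can be computed on each $X_\mu$ separately.

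\subsection{The vertices of the rectangle}\label{sec-vertices}

\begin{lem}\label{parity}
If $X_\mu\subset L\ot\Lambda^k\h^*$ for some $k$, then $X_\mu$ is a direct summand of $H^D(L)$.
\end{lem}

\begin{proof}
The operators $D_\pm$ preserve $X_\mu$ and change the exterior degree, so they vanish on $X_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
The eigenvalues of $\Delta(E)$ on $L\ot S$ lie in $|\lambda|-\ZZ_{\geq0}$, and the eigenspace for $|\lambda|$ is $X_\lambda=V_\lambda\ot\Lambda^0\h^*$. By Lemma~\ref{parity}, $V_{\lambda+\delta}$ occurs in $H^D(L)$. It is the only constituent on which the eigenvalue of $E$ has maximal real part. So $H^D(L)$ is non-zero and determines $\lambda$, and hence $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
By Pieri's rule, $V_\mu\ot\Lambda^k\h^*$ is the sum of the modules $V_{\mu-e_J}$ over the $k$-element sets $J$ for which $\mu-e_J$ is dominant. So for dominant $\lambda-m$, Proposition~\ref{rectangle} shows that $X_{\lambda-m}$ consists of one irreducible summand, in exterior degree $|J|$, for each pair $(a,J)$ with
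\begin{equation}\label{pairs}
0\leq a\leq\nu,\qquad a+e_J=m .
\end{equation}
For $m=\sum_{i\in I}(\nu_i+1)e_i$ the only such pair is $(\sum_{i\in I}\nu_ie_i,\,I)$. By Lemma~\ref{parity}, $V_{\lambda^{(I)}}$ occurs exactly once in $H^D(L)$.

By \eqref{pairs}, all highest weights of $H^D(L)$ lie between $\lambda-\nu-\delta$ and $\lambda+\delta$. These two weights are dominant, and they are $\lambda^{(I)}$ for $I=\{1,\dots,n\}$ and $I=\varnothing$. So both occur.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{The full Dirac cohomology}\label{sec-full}

As $\h$ kills $V_\lambda\subset L$, the central element $t$ acts on $L$ by $P(\lambda)$. So \eqref{square} gives
\begin{equation}\label{eigenvalue}
D_-D_++D_+D_-=D^2=2\big(P(\lambda)-P(\mu)\big)\qquad\text{on }X_\mu ,
\end{equation}
which is the description of $\ker D^2$ in \cite[Prop.~4.31]{FS}. This scalar can vanish when $\mu+\delta$ is not a vertex. We will remove such coincidences by changing $\xi$ while keeping $D_-$ fixed.

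Let $\rho=(\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2)$ and $\nabla q(s)=q(s+\frac12)-q(s-\frac12)$, and let $h_k$ be the complete symmetric polynomials. By \cite[Thm.~3.2]{DT},
\begin{equation}\label{P}
P(\mu)=\sum_kq_kh_k(\mu+\rho),\qquad\text{where }\ \nabla^{n-1}\Big(s^{n-1}\sum_kq_ks^k\Big)=(n-1)!\,f(s).
\end{equation}
For a polynomial $Q$ and a dominant weight $\mu$, consider the divided difference
\[Q[\mu]:=\sum_i\frac{Q(s_i)}{\prod_{j\neq i}(s_i-s_j)},\qquad(s_1,\dots,s_n)=\mu+\rho .\]
It equals $h_k(\mu+\rho)$ for $Q=s^{k+n-1}$, and it vanishes if $\deg Q<n-1$. As $\xi$ varies, $g$ runs through all polynomials, so $f$ and $\sum_kq_ks^k$ run through all polynomials modulo constants. By \eqref{P}, every function $\mu\mapsto Q[\mu]$ is therefore, up to an additive constant, the function $P$ of some parameter.

\begin{thm}\label{full}
If $L(\lambda)$ is finite-dimensional, then $H^D(L(\lambda))\cong\bigoplus_IV_{\lambda^{(I)}}$, the sum being over those $I\subset\{1,\dots,n\}$ for which $\lambda^{(I)}$ is dominant.
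\end{thm}

\begin{proof}
By \eqref{pairs} and Theorem~\ref{main}(d), we need only consider dominant weights $\mu=\lambda-m$ with $0\leq m_i\leq\nu_i+1$ for all $i$ and $1\leq m_i\leq\nu_i$ for at least one $i$. We must show that $\ker D\subset\im D$ on $X_\mu$.

Put $l=\lambda+\rho$. Call the numbers $l_i$ and $l_i-\nu_i-1$ \emph{outer}, and the numbers $l_i-k$ with $1\leq k\leq\nu_i$ \emph{inner}. Since $(l_i-\nu_i-1)-l_{i+1}\in\ZZ_{\geq0}$ for $i<n$, the inner numbers are distinct from each other and from the outer ones. So a polynomial $Q$ vanishing at the outer numbers can take arbitrary values at the inner ones, and $Q[\mu]$ is a non-zero linear form in those values. Choose $Q$ so that these values and $Q[\mu]$ are all non-zero. Let $\xi'$ be a parameter whose function $P'$ differs from $Q[\,\cdot\,]$ by a constant.

We have $Q[\lambda]=0$, and if $\lambda-ke_i$ is dominant, then $Q[\lambda-ke_i]$ is a non-zero multiple of $Q(l_i-k)$. By Proposition~\ref{rectangle}, the irreducible $\Hc_{\xi'}$-module $L'$ of highest weight $\lambda$ is finite-dimensional and has the same $\nu$ as $L$. Over $\Sym(\h^*)\rtimes U$, both $L$ and $L'$ are quotients of $\Sym(\h^*)\ot V_\lambda$, which is multiplicity-free by Pieri's rule. They have the same constituents, so they are the same quotient. Thus $L\ot S$ and $L'\ot S$ share the subspace $X_\mu$ and the operator $D_-$.

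Now apply \eqref{eigenvalue} to $L'$. Since $P'(\lambda)\neq P'(\mu)$, a multiple $B$ of the operator $D_+'$ of $L'$ satisfies $D_-B+BD_-=1$ on $X_\mu$. The operator
\[F:=DB+BD=1+D_+B+BD_+\]
on $X_\mu$ is invertible, because $D_+B+BD_+$ raises the exterior degree. It commutes with $D$, because $D^2$ is a scalar on $X_\mu$. If $v\in X_\mu$ and $Dv=0$, then $DF^{-1}v=0$, and so $v=FF^{-1}v=DBF^{-1}v\in\im D$.
\end{proof}

\begin{expl}
Let $n=2$, $\lambda=(\frac52,\frac12)$ and $\nu=(2,2)$. The weights $\lambda^{(I)}$ are $(3,1)$, $(0,1)$, $(3,-2)$ and $(0,-2)$, and only the second fails to be dominant. Hence
\[H^D(L(\lambda))\cong V_{(3,1)}\oplus V_{(3,-2)}\oplus V_{(0,-2)}\]
for every $\xi$ giving this rectangle. For the parameter in \cite[Expl.~4.39]{FS}, the kernel of $D^2$ also contains four copies of $V_{(2,0)}$, which are excluded there by a computation with highest weight vectors. They correspond to $m=(1,1)$ in the proof above.
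\end{expl}

\begin{thebibliography}{EGG}

\bibitem[BCT]{BCT} D.~Barbasch, D.~Ciubotaru, P.~E.~Trapa, \emph{Dirac cohomology for graded affine Hecke algebras}, Acta Math. 209 (2012), 197--227.

\bibitem[CO]{CO} W.~Casselman, M.~S.~Osborne, \emph{The $\mathfrak n$-cohomology of representations with an infinitesimal character}, Compositio Math. 31 (1975), 219--227.

\bibitem[Ci]{Ci} D.~Ciubotaru, \emph{Dirac cohomology for symplectic reflection algebras}, Selecta Math. (N.S.) 22 (2016), 111--144.

\bibitem[CD]{CD} D.~Ciubotaru, M.~De~Martino, \emph{Dirac induction for rational Cherednik algebras}, arXiv:1710.06847.

\bibitem[DT]{DT} F.~Ding, A.~Tsymbaliuk, \emph{Representations of infinitesimal Cherednik algebras}, Represent. Theory 17 (2013), 557--583.

\bibitem[EGG]{EGG} P.~Etingof, W.~L.~Gan, V.~Ginzburg, \emph{Continuous Hecke algebras}, Transform. Groups 10 (2005), 423--447.

\bibitem[Fl]{Fl} J.~Flake, \emph{Barbasch--Sahi algebras and Dirac cohomology}, arXiv:1608.07509.

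\bibitem[FS]{FS} J.~Flake, S.~Sahi, \emph{Hopf--Hecke algebras, infinitesimal Cherednik algebras, and Dirac cohomology}, arXiv:1608.07504.

\bibitem[HP]{HP} J.-S.~Huang, P.~Pand\v zi\'c, \emph{Dirac cohomology, unitary representations and a proof of a conjecture of Vogan}, J. Amer. Math. Soc. 15 (2002), 185--202.

\bibitem[HPR]{HPR} J.-S.~Huang, P.~Pand\v zi\'c, D.~Renard, \emph{Dirac operators and Lie algebra cohomology}, Represent. Theory 10 (2006), 299--313.

\bibitem[HW]{HW} J.-S.~Huang, K.~D.~Wong, \emph{A Casselman--Osborne theorem for rational Cherednik algebras}, arXiv:1511.07965.

\bibitem[Pa]{Pa} R.~Parthasarathy, \emph{Dirac operator and the discrete series}, Ann. of Math. (2) 96 (1972), 1--30.

\bibitem[SW]{SW} S.~V.~Sam, J.~Weyman, \emph{Pieri resolutions for classical groups}, J. Algebra 329 (2011), 222--259.

\bibitem[Ti]{Ti} A.~Tikaradze, \emph{Center of infinitesimal Cherednik algebras of $\gl_n$}, Represent. Theory 14 (2010), 1--8.

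\end{thebibliography}

\end{document}
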